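# Order polynomial completeness in four variables forces finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstern and Shelah proved that a lattice is finite if all its monotone functions, of every arity, are polynomials. Goldstern asked whether a fixed arity suffices, and asked for a proof free of cardinal arithmetic. We show that arity four suffices. More generally, arity 2n suffices for ordered algebras whose operations are at most n-ary, while under CH arity n−1 does not. Arity one suffices for lattices that are countable unions of chains and for lattices with a Borel order. We also derive the Goldstern–Shelah theorem directly from Cantor's theorem, using only countable choice.

## 1. Introduction

An *ordered algebra* is a poset A with a set of monotone finitary operations, called its basic operations. Its *polynomials* are the functions t(x̄, c̄), where t is a term and c̄ is a tuple of coefficients from A. All polynomials are monotone. The algebra is *k-opc* (k-order polynomially complete) if every monotone map Aᵏ → A is a polynomial. It is *opc* if it is k-opc for every k. A k-opc algebra is j-opc for all j ≤ k.

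### Previous results

Wille [9] characterized the finite opc lattices. Kaiser and Sauer [7] showed that an infinite opc lattice would be bounded and uncountable. Ploščica and Haviar [8] showed that it would have size at least ℶ_ω. Goldstern and Shelah proved that its size would be strongly inaccessible [3], and then that no such lattice exists [4]. They also showed in [4] that this cannot be proved in ZF alone.

That proof repeatedly passes from antichains in one power of the lattice to larger antichains in a higher power. It therefore uses functions of unbounded arity. Goldstern [2, §2] posed two remaining problems:

1. Can there be an infinite 1-opc lattice? If so, can there be an infinite 2-opc lattice, and so on?
2. Find a purely algebraic proof that opc lattices are finite, avoiding the arguments about cardinality and cofinality.

To my knowledge, it was not known for any fixed k that k-opc lattices are finite.

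### New results

**Theorem A.** *Every 4-opc lattice is finite. More generally, let n ≥ 2, and let A be an infinite ordered algebra whose basic operations have arity at most n. If the set of basic operations is countable or has size less than |A|, then A is not 2n-opc.*

This answers the first problem for every k ≥ 4. The general bound is best possible in ZFC up to a factor of two:

**Theorem B.** *Assume the continuum hypothesis. For every n ≥ 2 there is an infinite bounded distributive lattice that becomes (n−1)-opc when finitely many monotone n-ary operations are added.*

Taking n = 2, we see that a ZFC result about 1-opc lattices must use more than the fact that ∨ and ∧ are binary and monotone. Our next result uses their definition as least upper and greatest lower bounds.

**Theorem C.** *An infinite 1-opc lattice L is not a union of fewer than |L| chains. Moreover, a 1-opc lattice is finite if it has no infinite antichain, or if its order is a Borel relation on a standard Borel space.*

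Finally, we address the second problem. The proof below uses no cardinal arithmetic, cofinality or transfinite induction.

**Theorem D** (ZF + countable choice). *Every opc ordered algebra with countably many basic operations is finite.*

I do not settle whether an infinite k-opc lattice can exist for k = 1, 2 or 3. Theorem C restricts all three cases.

## 2. Conventions and counting

We work in ZFC except in §6. Powers of posets carry the product order. An *antichain* is a set of pairwise incomparable elements, and an *upset* is an upward closed set. We write ↑a = {x : x ≥ a} and ↓a = {x : x ≤ a}. A subset Y of X is *coinitial* if every member of X is above a member of Y. *Cofinal* is the dual notion.

In each poset with more than one element, fix distinct elements p and q, with p < q unless the order is equality. For an upset U, let χ_U take the value q on U and p elsewhere. This function is monotone. In a bounded lattice we take p = 0 and q = 1.

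We use Ramsey's theorem, König's inequality κ^{cf κ} > κ, and the following standard partition relations for infinite ν (see [1]):

- Erdős–Rado: (2^ν)⁺ → (ν⁺)²_ν and (2^{2^ν})⁺ → (ν⁺)³_ν.
- Erdős–Dushnik–Miller: ν → (ν, ω)².

**Lemma 1.** *Let P be an infinite poset and μ an infinite cardinal.*

(a) *If Pᵏ has an antichain of size μ, there are at least 2^μ monotone maps Pᵏ → P.*

(b) *If P has a strictly increasing sequence of length μ, there are monotone maps g_S : P → P, for S ⊆ μ, such that g_S ≤ g_T implies S ⊆ T. The dual statement also holds.*

(c) *If P is bounded, every map from an antichain of P into P extends to a monotone map P → P.*

*Proof.* (a) Distinct subsets of an antichain generate distinct upsets.

(b) Let (a_i)_{i<μ} be the sequence. If x is above every a_i, put g_S(x) = x. Otherwise let i be least with x ≱ a_i. Put g_S(x) = a_{i+1} if i = j+1 for some j ∈ S, and put g_S(x) = a_i otherwise. This map is monotone. Its value at a_j is a_{j+2} if j ∈ S, and a_{j+1} if j ∉ S.

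(c) Send every element strictly above a member of the antichain to 1. Send the remaining elements outside the antichain to 0. ∎

An algebra of infinite size κ with at most κ basic operations has only κ polynomials. By Ramsey's theorem, it contains an infinite antichain or a strictly monotone ω-sequence. If it is 1-opc, Lemma 1 therefore gives

$$\kappa\ge 2^{\aleph_0}. \tag{1}$$

Call θ *admissible* for κ if θ is regular and θ ≤ κ < 2^θ. Under (1), every admissible cardinal is uncountable.

**Lemma 2.** *If the infinite cardinal κ is not a singular strong limit, then for every μ < κ there is an admissible θ > μ.*

*Proof.* If κ is regular, take θ = κ. Otherwise choose ν < κ with ν ≥ max(μ, cf κ) and 2^ν ≥ κ. Then 2^ν = (2^ν)^{cf κ} > κ, so θ = ν⁺ works. ∎

## 3. Proof of Theorem A

The idea is to examine the level sets of the basic operations rather than the coefficient tuples of polynomials. The level sets lie in a fixed power of A, however long the polynomials are.

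**Lemma 3.** *Let A be a 1-opc ordered algebra. Let θ ≤ |A| be a regular uncountable cardinal larger than the number of basic operations. Then there are a basic operation F and an element e ∈ A such that*

$$E(F,e)=\{\bar z:F(\bar z)\ge e\}$$

*has no coinitial subset of size less than θ.*

*Proof.* Suppose that every E(F,e) has such a subset. Closing off in ω steps gives a set M ⊆ A with q ∈ M and |M| < θ that has the following property:

> If F is an r-ary basic operation, e ∈ M and F(z̄) ≥ e, then F(m̄) ≥ e for some m̄ ∈ Mʳ with m̄ ≤ z̄.

*Claim.* If f is a unary polynomial, e ∈ M and f(a) ≥ e, then there is a finite S ⊆ M ∩ ↓a such that f(x) ≥ e for every upper bound x of S.

We use induction on f. For the identity take S = {e}, and for a constant take S = ∅. Suppose f = F(f₁, …, f_r). Choose m_i ∈ M with m_i ≤ f_i(a) and F(m₁, …, m_r) ≥ e. Apply the induction hypothesis to each pair (f_i, m_i), and take the union of the resulting finite sets. This proves the claim.

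Now fix a ∈ A and apply the claim to the polynomial χ_{↑a}, with e = q. We obtain a finite S ⊆ M ∩ ↓a all of whose upper bounds are above a. Thus a is the least upper bound of S.

Every element of A is therefore determined by a finite subset of M. This gives |A| < θ, a contradiction. ∎

Call a sequence (z_α) *non-ascending* if z_α ≰ z_β whenever α < β. Define *non-descending* dually. If (z_α) is non-ascending and (z′_α) is non-descending, then the pairs (z_α, z′_α) are pairwise incomparable.

*Proof of Theorem A.* Suppose A is 2n-opc, and let κ = |A|. By (1), κ is uncountable, so the number σ of basic operations is less than κ.

Let θ be any regular uncountable cardinal with σ < θ ≤ κ. In the set given by Lemma 3 we can recursively choose a non-ascending sequence of length θ. After adding constant coordinates, it lies in Aⁿ. The order dual of A is also 1-opc, so Aⁿ has a non-descending sequence of length θ as well. Hence A²ⁿ has an antichain of size θ.

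If κ is not a singular strong limit, choose θ admissible by Lemma 2. Then there are 2^θ > κ monotone maps A²ⁿ → A, but only κ polynomials.

Suppose instead that κ is a singular strong limit. Given an infinite ν with σ ≤ ν < κ, take θ = (2^ν)⁺ and a non-ascending θ-sequence in Aⁿ. Color each pair α < β by a coordinate witnessing z_α ≰ z_β. The Erdős–Rado theorem gives a non-ascending ν-sequence in A itself. Dually there is a non-descending one. Thus A² has antichains of every size below κ.

Choose an antichain {b_i : i < cf κ} in A², and antichains B_i ⊆ A² whose sizes have supremum κ. Then

$$\bigcup_{i<\operatorname{cf}\kappa}\{b_i\}\times B_i$$

is an antichain of size κ in A⁴. This gives 2^κ monotone maps A⁴ → A. Since 4 ≤ 2n, we again have a contradiction. ∎

## 4. Unary completeness: proof of Theorem C

Throughout this section, L is an infinite 1-opc lattice of size κ. We first recall two known facts.

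*L is bounded* [7]. If L has no greatest element, it contains a well-ordered chain W with no upper bound. The map f(x) = min{w ∈ W : w ≰ x}, used by Erné and Schweigert [10], is monotone and satisfies f(x) ≰ x for all x. But a lattice polynomial satisfies f(b) ≤ b whenever b is above all its coefficients. So L has a greatest element, and dually a least element.

*L is simple.* If a congruence identifies a with some b ≱ a, then applying χ_{↑a} shows that it identifies 1 with 0.

### 4.1. Singular strong limits

**Proposition 4.** *κ is not a singular strong limit cardinal.*

*Proof.* Suppose it is, and let ν = cf κ. By Lemma 1(c) and König's inequality, L has no antichain of size ν.

Let ρ = (2^{2^ν})⁺ < κ. There are distinct elements a_α for α < ρ, a single term t, and tuples c̄_α such that χ_{↑a_α} = t(·, c̄_α). For each subterm s of t, write

$$s(\alpha,\beta)=s(a_\alpha,\bar c_\beta),\qquad s_\alpha=s(\alpha,\alpha).$$

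Apply the Erdős–Rado theorem for triples and reindex. We may then assume that the indices range over ν and that the truth of each inequality

$$s_\alpha\le s'_\beta\vee s''_\gamma,\qquad s_\alpha\ge s'_\beta\wedge s''_\gamma$$

depends only on the subterms s, s′, s″ and the relative order of α, β, γ. We call this *homogeneity*.

*Claim.* For each subterm s there is a nonempty final segment J of ν such that s(·,·) is order-preserving or order-reversing on J².

If s is a variable, then s(α,β) is always s_α or always s_β. Since L has no antichain of size ν, two terms of the sequence (s_α) are comparable or equal. By homogeneity the whole sequence is weakly increasing or weakly decreasing.

A join or meet of two order-preserving functions is order-preserving, and likewise for order-reversing functions. By duality it remains to treat w = r ∨ s, where r preserves and s reverses order on J².

Partition J into consecutive pairs α < β and consider the ν values r_α ∨ s_β. Two of them are comparable or equal. By homogeneity, one of the following inequalities holds for all α < β < γ:

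$$\text{(i) } s_\alpha\le r_\beta\vee s_\gamma,\qquad\qquad \text{(ii) } r_\gamma\le r_\alpha\vee s_\beta.$$

Let ε = min J, and let P ≤ Q be points of (J∖{ε})². Choose η < ν larger than all their coordinates.

In case (i),

$$s(P)\le s_\varepsilon\le r_{\varepsilon+1}\vee s_\eta\le w(Q).$$

Also r(P) ≤ r(Q), so w(P) ≤ w(Q).

In case (ii),

$$r(Q)\le r_{\eta+1}\le r_\varepsilon\vee s_\eta\le w(P).$$

Also s(Q) ≤ s(P), so w(Q) ≤ w(P). This proves the claim.

Apply the claim to t. For α, β ∈ J, the value t(α,β) lies between t(α,α) and t(β,β), both of which equal 1. Thus a_α ≥ a_β for all α, β ∈ J, contradicting distinctness. ∎

### 4.2. A large set with no large chain

**Proposition 5.** *If θ is admissible for κ, then L has a subset of size θ containing no chain of size θ.*

*Proof.* Call a set *large* if it has size θ and *small* if it has smaller size. By Lemma 1, L has no large antichain and no strictly monotone θ-sequence. Suppose that every large subset of L contains a large chain. We shall construct a large antichain.

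Call a family (x_α) *linear* if it is injective and its range is a chain. By our assumption and the regularity of θ, every family with a large index set becomes constant or linear on a large subset of that set.

**Step 1. Every subset of L has a small cofinal subset and a small coinitial subset.**

A non-ascending or non-descending θ-sequence in L would have a linear subsequence of length θ, and that subsequence would be strictly monotone. So there are no such sequences. A subset without a small cofinal or coinitial subset would contain one, by recursion.

**Step 2. Every chain C ⊆ L has a small subset D such that, whenever b < a in C, some d ∈ D satisfies b ≤ d < a.**

By Step 1 and an ω-step closure, there is a small set M containing 0 and 1 with the following property. For each m ∈ M, the set M contains a cofinal subset of {x : x ≱ m} and a coinitial subset of {x : x ≰ m}.

For m ∈ M, we have m ≤ a exactly when a is below no member of M ∩ {x : x ≱ m}. Thus M ∩ ↑a determines M ∩ ↓a. The converse holds by duality.

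Write a ∼ b if M ∩ ↑a = M ∩ ↑b, or equivalently if M ∩ ↓a = M ∩ ↓b. The first description shows that ∼ respects joins, and the second that it respects meets. Since 0 ≁ 1 and L is simple, ∼ is equality.

Consequently, if b < a, some m ∈ M satisfies b ≤ m and a ≰ m. We can therefore take D to be the union, over m ∈ M, of small cofinal subsets of C ∩ ↓m.

**Step 3. There are an element e, a large linearly ordered set (I, ≺), and elements u_α, v_α for α ∈ I, such that**

$$u_\alpha\vee v_\alpha\ge e\quad\text{for all }\alpha, \tag{2}$$

$$\alpha\prec\beta\ \Longrightarrow\ u_\alpha<u_\beta,\quad v_\alpha>v_\beta,\quad u_\alpha\vee v_\beta\not\ge e. \tag{3}$$

The set E(∧,e) always has the least element (e,e). So Lemma 3 gives an e for which E = E(∨,e) has no small coinitial subset.

For α < θ, recursively choose (u_α, v_α) ∈ E above no member of E ∩ B_α², where

$$B_\alpha=\{u_\gamma,v_\gamma:\gamma<\alpha\}.$$

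Pass to a large I ⊆ θ on which each of the families u and v is constant or linear. If one were constant, the other would be non-ascending, which was excluded in Step 1. So both are linear.

Take D as in Step 2 for the chain {u_α : α ∈ I}. For each d ∈ D, choose a small coinitial subset V_d of

$$\{v_\alpha:\alpha\in I,\ (d,v_\alpha)\in E\}.$$

After removing a small initial part of I, we may assume that D and all the sets V_d lie in B_β for every β ∈ I.

Suppose that u_α < u_β and (u_α, v_β) ∈ E. Choose d ∈ D with u_α ≤ d < u_β. Then (d, v_β) ∈ E, so some v ∈ V_d satisfies v ≤ v_β. The pair (d,v) lies in E ∩ B_β² and is below (u_β, v_β), contrary to the construction.

Thus u_α < u_β implies u_α ∨ v_β ≱ e. It follows that v_α ≰ v_β, and hence v_α > v_β. Ordering I by the values u_α proves (2) and (3).

**Step 4. For α ≺ β put w(α,β) = u_α ∨ v_β. If α ≺ α′ and β ≺ β′, then w(α,β) and w(α′,β′) are incomparable.**

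In this step, minima and maxima refer to ≺. If w(α′,β′) ≤ w(α,β), then

$$e\le u_{\alpha'}\vee v_{\alpha'}\le u_\alpha\vee v_\beta\vee v_{\alpha'}=u_\alpha\vee v_{\min(\beta,\alpha')}.$$

If w(α,β) ≤ w(α′,β′), then

$$e\le u_\beta\vee v_\beta\le u_\beta\vee u_{\alpha'}\vee v_{\beta'}=u_{\max(\beta,\alpha')}\vee v_{\beta'}.$$

Both conclusions contradict (3).

Apply this to disjoint consecutive pairs from a strictly monotone ω-sequence in (I, ≺). We obtain an infinite antichain {b_j : j < ω} in L.

**Step 5. Joins and meets create no new orderings of an index set.**

Say that two linear families are *comonotone* if they induce the same linear order on their index set. The precise assertion is as follows.

> Let x and y be families on a large index set, each constant or linear. If z = x ∨ y or z = x ∧ y is linear, then on a large subset z is comonotone with x or with y.

Consider z = x ∨ y and fix α. We cannot have both x_α ≤ z_β < z_α and y_α ≤ z_γ < z_α, since then z_α ≤ max(z_β, z_γ) < z_α. So one of x_α and y_α is below no z_β with z_β < z_α.

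On a large set the same alternative occurs, say the one for x. On this set, z_β < z_α implies x_α ≰ x_β, and hence x_β < x_α. The argument for meets is dual.

**Step 6. A large antichain.**

Choose distinct indices i(ξ,j) ∈ I for ξ < θ and j < ω. By Lemma 1(c), for each ξ there is a polynomial f_ξ with

$$f_\xi(b_j)=u_{i(\xi,j)}\qquad(j<\omega).$$

On a large set of ξ, these polynomials have the form t(x, c¹_ξ, …, cᵏ_ξ) for a single term t.

Consider only the k+1 arguments b₀, …, b_k. After finitely many thinnings, each family ξ ↦ s(b_j, c̄_ξ) is constant or linear, for every subterm s of t and every j ≤ k.

For each such j, start with the linear family ξ ↦ f_ξ(b_j) and use Step 5 to descend through t, thinning at each step. We reach a variable whose family is linear and comonotone with the original one. This variable is not x, whose family is constant. So it is one of the k coefficient variables.

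Two of the k+1 values of j must reach the same coefficient. Hence there are j ≠ l and a large set on which ξ ↦ i(ξ,j) and ξ ↦ i(ξ,l) induce the same order. After thinning again and possibly exchanging j and l, we have i(ξ,j) ≺ i(ξ,l) throughout.

By Step 4, the elements w(i(ξ,j), i(ξ,l)) form a large antichain. This is the desired contradiction. ∎

### 4.3. Conclusion

*Proof of Theorem C.* Suppose L is a union of μ < κ chains. By Proposition 4 and Lemma 2, there is an admissible θ > μ. Every subset of size θ meets one of the chains in θ points, contradicting Proposition 5.

Suppose L has no infinite antichain, and take any admissible θ. By the Erdős–Dushnik–Miller theorem, every subset of size θ contains a chain of size θ. This again contradicts Proposition 5.

Finally, suppose the order of L is Borel. Then κ = 2^{ℵ₀} by (1), so Lemma 1(a) excludes antichains of size continuum. Harrington, Marker and Shelah [6] proved that a Borel partial order with no perfect set of pairwise incomparable elements is a countable union of Borel chains. Thus L is a countable union of chains, contradicting the first assertion. ∎

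The same tools settle a further class of lattices in arity two.

**Corollary 6.** *A 2-opc lattice satisfying the ascending or the descending chain condition is finite.*

*Proof.* By duality, assume that L is infinite and satisfies the descending chain condition. Take an admissible θ. Lemma 3 gives a non-ascending θ-sequence in L². An infinite pairwise comparable subsequence would be strictly decreasing, which is impossible. By the Erdős–Dushnik–Miller theorem, L² has an antichain of size θ. Lemma 1(a) then gives more than κ monotone binary maps. ∎

## 5. Proof of Theorem B

Assume CH, and write 𝔠 = 2^{ℵ₀} = ℵ₁. We construct n chains whose product has an antichain of size 𝔠, although products involving only n−1 of them have few upsets. The construction follows the classical pattern of a Luzin set. For related linear orders whose successive powers have different antichain sizes, see [5].

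**The chains.** Let

$$H=\{h\in(0,1)^n:h_1+\dots+h_n=1\}.$$

This is an antichain. Enumerate the closed nowhere dense subsets of the finite powers of H as N_ξ, for ξ < ω₁. Choose distinct points h^α ∈ H, for α < ω₁, so that

$$(h^{\alpha_1},\dots,h^{\alpha_l})\notin N_\xi\quad\text{whenever }N_\xi\subseteq H^l\text{ and }\xi\le\alpha_1<\dots<\alpha_l. \tag{4}$$

To do so, maintain the following condition by recursion. For j ≤ l and ξ ≤ α₁ < … < α_j, the section of N_ξ at (h^{α₁}, …, h^{α_j}) is nowhere dense, and is empty if j = l. There are countably many requirements at each stage. By the Kuratowski–Ulam theorem, each excludes only a meager subset of H.

Put C_i = {0,1} ∪ {h^α_i : α < ω₁}, ordered as a set of reals.

**Lemma 7.** *If i₁, …, i_d omit at least one of 1, …, n, then Q = C_{i₁} × … × C_{i_d} has at most 𝔠 upsets.*

*Proof.* We use induction on d, the case d = 0 being trivial. Let U be an upset of Q, let V be its upward closure in ℝᵈ, and let B be the topological boundary of V. No point of B exceeds another in every coordinate, since it would then be interior to V.

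Consider the finitely many maps π : Hˡ → ℝᵈ, with l ≤ d, whose j-th coordinate reads the i_j-th coordinate of one of the l factors. Each set π⁻¹(B) is closed. It is also nowhere dense. Indeed, in each factor H we can slightly increase every coordinate except an omitted one, and this strictly increases every coordinate of the image under π.

Choose δ < ω₁ larger than the indices of these sets in our enumeration. By (4), every point of Q ∩ B has a coordinate in the countable set

$$D=\{0,1\}\cup\{h_i^\alpha:\alpha<\delta,\ 1\le i\le n\}.$$

So U is determined by δ, the interior of V, and the restrictions of U to the countably many slices obtained by fixing one coordinate in D. By induction there are at most 𝔠^{ℵ₀} = 𝔠 possibilities. ∎

**The lattice.** Let S_i be the lattice of locally constant functions from Cantor space to C_i. Identify C_i with the constant functions. Splitting Cantor space into n nonempty clopen pieces gives an isomorphism φ_i : S_iⁿ → S_i.

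Stack S₁, …, S_n in that order, identifying the top of each with the bottom of the next. The result is a bounded distributive lattice A. Write 0_i and 1_i for the bounds of S_i, and put

$$r_i(x)=(x\vee0_i)\wedge1_i.$$

Define s : S₁ × … × S_n → A by s(ȳ) = y_i, where i is largest with y_i ≠ 0_i. Put s(ȳ) = 0₁ if there is no such i. Then s is monotone and s(r₁(x), …, r_n(x)) = x.

The poset Aⁿ⁻¹ is a countable union of subposets of the kind in Lemma 7. It therefore has at most 𝔠 upsets.

Countably many upsets separate the points of A. For example, take the sets {x : r_i(x)(z) > a}, with a rational and z in a countable dense subset of Cantor space. A monotone map into A is determined by the preimages of these upsets. We can therefore list all monotone maps Aⁿ⁻¹ → A as f_α, for α < ω₁.

**The operations.** For 1 ≤ i ≤ n, put

$$P_i(x_1,\dots,x_n)=\varphi_i(r_i(x_1),\dots,r_i(x_n)).$$

To define one further operation G(y₁, …, y_n), write

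$$\varphi_i^{-1}(r_i(y_i))=(y_{i1},\dots,y_{in}).$$

Put x_j = s(y_{1j}, …, y_{nj}) for j < n, and put z = (y_{1n}, …, y_{nn}) ∈ S₁ × … × S_n. Define

$$G(\bar y)=\begin{cases}f_\alpha(x_1,\dots,x_{n-1})&\text{if }z=h^\alpha,\\ 1_n&\text{if }z>h^\alpha\text{ for some }\alpha,\\ 0_1&\text{otherwise.}\end{cases}$$

The points h^α form an antichain, and both x̄ and z depend monotonically on ȳ. So G is well defined and monotone. Regarding h^α_i as an element of S_i, we have

$$f_\alpha(\bar x)=G\bigl(P_1(\bar x,h_1^\alpha),\dots,P_n(\bar x,h_n^\alpha)\bigr).$$

Thus (A; ∨, ∧, P₁, …, P_n, G) is (n−1)-opc. ∎

## 6. Proof of Theorem D

We now use only countable choice. Suppose A is an infinite opc ordered algebra with countably many basic operations. Then A has a countably infinite subset, and there are countably many terms.

**Step 1. Some Aᵐ has an infinite antichain {z_i : i < ω}.**

By Ramsey's theorem, A has an infinite antichain or a strictly monotone ω-sequence. In the second case, apply Lemma 1(b) to an uncountable family of pairwise incomparable subsets of ω. This gives uncountably many pairwise incomparable polynomials, infinitely many of which come from one term.

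Choose coefficient tuples for a countably infinite set of these polynomials. As in [8], the tuples form an antichain, because comparable coefficients give comparable polynomials.

**Step 2. For each n, a single term represents χ_U for all upsets U ⊆ Aⁿ, as its coefficients vary.**

Enumerate the terms as t_i(w̄, x̄, ȳ), where w̄ has length m and x̄ has length n. If the assertion fails, choose for each i an upset U_i ⊆ Aⁿ such that χ_{U_i} is not of the form t_i(z_i, ·, c̄).

Let U ⊆ A^{m+n} be the upset generated by ⋃_i {z_i} × U_i. Its section at z_i is exactly U_i. Hence no t_i represents χ_U, contradicting that A is opc.

**Step 3. Call a set *covered* if it is the image of a subset of some finite power of A. If X is covered, so is its power set 𝒫(X).**

Let t be the term from Step 2 for n = 1. Following an idea of [4], we adjoin an argument to the coefficients:

$$B=\{(a,\bar c):t(\cdot,\bar c)=\chi_{A\setminus{\downarrow}a}\}.$$

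The first projection maps B onto A. If (a, c̄) ≤ (a′, c̄′) in B, then

$$t(a',\bar c)\le t(a',\bar c')=p.$$

It follows that a′ ≤ a, and hence a = a′. So the induced surjection π : Bᵏ → Aᵏ takes equal values at comparable points.

Consequently, every Y ⊆ Aᵏ has the form π[U ∩ Bᵏ], where U is the upset generated by π⁻¹[Y] in the ambient power of A. The set of upsets of that power is covered, by Step 2. Thus 𝒫(Aᵏ) is covered.

If X is the image of a subset of Aᵏ, then 𝒫(X) is an image of 𝒫(Aᵏ), so it too is covered.

**Step 4. The contradiction.**

Let W be the set of finite sequences from A. The set ω × A is covered, and W ⊆ 𝒫(ω × A). By Step 3, W is covered. By Step 3 again, so is 𝒫(W).

Every finite power of A is a subset of W. Thus a subset of W maps onto 𝒫(W), contradicting Cantor's theorem. ∎
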